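# Identification of multivariate nonignorable missing data when the missingness graph is unknown

Claude

*Autonomous unpublished manuscript*

**Abstract.** Identification under nonignorable missingness usually requires the analyst to declare which variables do not affect which missingness indicators. We show that this knowledge is generically unnecessary. We construct a single map from observed-data laws to full-data laws that takes no graph as input. It is correct for every mechanism in a large class and a generic distribution of the variables. For continuous outcomes the class contains the no self-censoring, self-censoring, blockwise and mixed-censoring models, and the result is complete over chain graphs: either the map generically recovers the full-data law, or the outcome distribution is identified at no law even when the graph is known. A simple criterion separates the two cases. Without covariates or restrictions on the association among indicators, it says that every outcome lies on a cycle of absent edges. For categorical variables we show that the class cannot be enlarged at any missingness pattern. We also prove that overidentifying restrictions that fit the observed data are generically true, and we estimate the mechanism and its dependence structure consistently.

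*Keywords:* Chain graph; Completeness; Generic identification; Missing not at random; Self-censoring; Structure learning.

## 1 Introduction

When the chance of observing a variable depends on unobserved values, the data alone do not determine the full-data law. Every such explanation of an observed-data law has a missing at random counterpart that fits equally well (Molenberghs et al., 2008). The missingness mechanism is therefore treated as something the analyst must supply, usually through conditional independences drawn as a graph. In a study with many incomplete variables this is a heavy demand, and different graphs give different answers.

Much is known once the graph is given. A shadow variable identifies the law of a single outcome under a completeness condition (d'Haultfœuille, 2010; Miao and Tchetgen Tchetgen, 2016). The no self-censoring model is identified and places no restriction on the observed data (Shpitser, 2016; Sadinle and Reiter, 2017; Malinsky et al., 2022). Nabi et al. (2020) characterized the directed acyclic graphs whose full-data law is identified at every distribution; none has an edge from an outcome to its own indicator. Rank or completeness conditions restore identification in particular graphs outside that class (Ma et al., 2003; Tikka and Karvanen, 2024). Our starting point is the self-censoring model of Li et al. (2023), in which each indicator depends on its own outcome and the other outcomes act as shadow variables. Those authors also treated blockwise and mixed versions. They left open whether identification is possible without knowing which outcomes are self-censored or which independences hold.

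Less is known about learning the graph. Structure-learning results for incomplete data typically exclude self-censoring (Tu et al., 2019; Ceriscioli et al., 2026), or admit it within additive noise models (Qiao et al., 2024). For one outcome, Wang et al. (2021) and Zhao et al. (2021) search for a shadow variable under parametric or semiparametric propensity models. Closest to our aim, Wang et al. (2026) select between two prespecified families of graphs for two sequential outcomes by a likelihood ratio procedure.

In this paper we treat any number of outcomes, with a nonparametric mechanism and an unknown graph. We give a recursion that uses only the observed-data law and prove that it generically returns the full-data law (Theorems 1 and 2). For continuous outcomes we find the necessary and sufficient condition on a chain graph for generic identification, and show that the recursion succeeds whenever it holds (Theorem 3). Thus, generically, any such graph that identifies the law when it is known also identifies the law when it is not. Theorem 4 gives a limit for categorical variables, and Theorem 5 gives a consistent estimator. The proofs are collected in the Supplementary Material, which follows the Discussion.

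Several ideas come from earlier work. The odds ratio factorization is that of Chen (2010), and the two steps of our recursion generalize those of Li et al. (2023) and Sadinle and Reiter (2017). Genericity of completeness was studied by Chen et al. (2014) and Andrews (2017), and genericity of faithfulness by Meek (1995) and Boeken et al. (2024). The additional fact needed here is that a false exclusion restriction generically leads to an integral equation with no solution.

## 2 The model with an unknown graph

### 2.1 Model assumptions

Let $Y=(Y_1,\dots,Y_q)$ and $V=\{1,\dots,q\}$. The first $p$ variables are outcomes and may be missing. The others, if any, are fully observed covariates. Each variable is either continuous with range $[0,1]$, or categorical with a finite range of at least two real numbers. For $A\subseteq V$, write $A^c=V\setminus A$, and let $\mathcal Y_A$ be the range of $Y_A$, with $\mathcal Y=\mathcal Y_V$. The cardinality $|\mathcal Y_A|$ is $1$ if $A$ is empty and $\infty$ if $A$ contains a continuous variable. Densities are taken with respect to the product $\nu$ of Lebesgue and counting measures.

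Let $R_i=1$ if $Y_i$ is observed and $R_i=0$ otherwise, and put $M=\{i:R_i=0\}$. Let $f$ be the density of $Y$. The *mechanism* $\pi$ consists of the functions $\pi_S(y)=\mathrm{pr}(M=S\mid Y=y)$. The full-data law is the law of $(Y,M)$, and the observed-data law is given by the subdensities
$$g_S(y_{S^c})=\int f(y)\pi_S(y)\,d\nu(y_S).$$

Fix $k\in\{0,1,\dots,\infty\}$. Let $C^k$ be the space of functions on $\mathcal Y$ that are $k$ times continuously differentiable in the continuous coordinates, with its usual topology. Let $\mathcal F^k$ be the set of strictly positive densities in $C^k$.

**Assumption 1.** *The family $\mathcal R$ of values of $M$ that occur is closed under taking subsets. For each $S\in\mathcal R$, $\pi_S$ is strictly positive and belongs to $C^k$. Moreover, $f\in\mathcal F^k$.*

We call a nonempty member of $\mathcal R$ a *pattern*. By Möbius inversion there are unique positive functions $\theta_T$, one for each pattern, such that
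$$\frac{\pi_S(y)}{\pi_\emptyset(y)}=\prod_{\emptyset\ne T\subseteq S}\theta_T(y). \tag{1}$$
Any choice of positive functions $\theta_T$ defines a mechanism. The function $\theta_{\{i\}}$ is the odds that $Y_i$ is missing when all other outcomes are observed, and the remaining $\theta_T$ measure association among the indicators. They are linked to the observed data by
$$\int w_S(y)\,\theta_S(y)\,d\nu(y_S)=g_S(y_{S^c}),\qquad w_S=g_\emptyset\prod_{\emptyset\neq T\subsetneq S}\theta_T=\frac{f\pi_S}{\theta_S}. \tag{2}$$
Let $D_S\subseteq V$ be the set of variables on which $\theta_S$ actually depends. These sets are unknown.

**Definition 1.** Given a pattern $S$ and $D\subseteq V$, let $E=(S\cup D)^c$ be the set of variables that are observed in $S$ and omitted from $D$. The set $D$ is *restrictive* for $S$ if $E$ contains a continuous variable or $|\mathcal Y_E|>|\mathcal Y_{D\cap S}|$. A mechanism is *admissible* if, for every pattern $S$, either $D_S$ is restrictive for $S$ or $D_S\cap S=\emptyset$.

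When all variables are continuous, $D$ is restrictive if it omits at least one variable observed in the pattern. When all are categorical, it is restrictive if $|\mathcal Y_D|<|\mathcal Y_{S^c}|$, so that (2) has more equations than unknowns. Subsets of restrictive sets are restrictive. For an admissible mechanism, each $D_S$ is either restrictive or equal to $S^c$.

Following Li et al. (2023), we consider chain graphs $G$ with directed edges $Y_j\to R_i$ and undirected edges among the indicators. The density $f$ is unrestricted. A *clique* is a pattern whose indicators are pairwise adjacent. Let $A_S$ index the common parents of the indicators $R_i$, $i\in S$. The *model of $G$* requires that $\theta_S=1$ unless $S$ is a clique, and that $\theta_S$ depend only on $y_{A_S}$.

These are the usual Markov restrictions. When the set of other missing outcomes is $T$, the log odds of $R_i=0$ is $\sum_{U\subseteq T}\log\theta_{U\cup\{i\}}$. Hence an absent edge $Y_j\to R_i$ means $R_i\perp Y_j\mid (Y_{-j},R_{-i})$. If all patterns occur, an absent edge between two indicators means that they are independent given everything else. The no self-censoring model, which omits every edge $Y_i\to R_i$, is the model in which $D_S\cap S=\emptyset$ for all $S$.

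### 2.2 Identification

The following recursion uses only the observed-data law. Visit the patterns in order of increasing size. At pattern $S$, form $\tilde w_S=g_\emptyset\prod_{\emptyset\ne T\subsetneq S}\tilde\theta_T$ from the earlier steps.

**(a)** If, for some restrictive $D$, the linear equation
$$\int \tilde w_S(y)\,u(y_D)\,d\nu(y_S)=g_S(y_{S^c}) \tag{3}$$
has a solution $u$ bounded away from zero and infinity, let $\tilde\theta_S$ be any such solution.

**(b)** Otherwise, let $\tilde\theta_S=g_S\big/\int\tilde w_S\,d\nu(y_S)$.

The output is the law of $(Y,M)$ with density $g_\emptyset\prod_{\emptyset\ne T\subseteq S}\tilde\theta_T$ on $\{M=S\}$. It always reproduces the observed-data law. Using step (b) at every pattern would give the no self-censoring solution.

The recursion is correct under the following condition, which we then prove to be generic.

**Assumption 2.** *For every pattern $S$ and every $D$ restrictive for $S$, any $u\in L^2(\mathcal Y_D)$ satisfying $\int w_S\,u\,d\nu(y_S)=g_S$ almost everywhere equals $\theta_S$ almost everywhere.*

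For $D\supseteq D_S$ this is a completeness condition of the kind used by Li et al. (2023). For other $D$ it says that a false exclusion does not fit by coincidence. It differs from ordinary faithfulness among the data variables, which cannot restore identification (Karvanen, 2026).

A property holds for *generic* $f$ if it holds outside a countable union of closed nowhere dense subsets of $\mathcal F^k$. By Baire's theorem, such a property holds on a dense set.

**Theorem 1.** *Fix any mechanism satisfying Assumption 1, admissible or not.*

*(i) Assumption 2 holds for generic $f\in\mathcal F^k$.*

*(ii) If all variables are categorical, it holds for all $f$ outside the zero set of a polynomial that does not vanish identically on $\mathcal F^k$, and hence for Lebesgue-almost every $f$.*

*(iii) Suppose all variables are continuous and $k<\infty$. Let $f=e^Z/\int e^Z d\nu$, where $Z$ is a centred Gaussian field with covariance $\prod_j\kappa(y_j-y_j')$ and $\kappa$ is a Matérn kernel of smoothness $k+1/2$. With probability one, Assumption 2 holds simultaneously for all mechanisms in $C^{k+1}$.*

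The mechanism in Theorem 1 is not required to be generic. Part (iii) gives a probability-one statement under a standard prior, and it uses the fact that the density is rougher than the mechanism. Part (i) needs no such gap and includes $k=\infty$.

**Theorem 2.** *Fix any mechanism satisfying Assumption 1. The following statements hold under Assumption 2, and therefore for generic $f$.*

*(i) If the mechanism is admissible, the recursion returns the true full-data law and the true functions $\theta_S$.*

*(ii) Whatever the mechanism, if step (a) applies at every nonempty $T\subseteq S$, then $\tilde\theta_T=\theta_T$ for all these $T$, and the output has the true density on $\{M=S\}$. In particular, if step (a) applies at every pattern, the output is the true full-data law.*

Part (i) recovers the sets $D_S$, and so reveals which outcomes are self-censored. Part (ii) makes no structural assumption on the mechanism. It says that overidentifying restrictions can generically be confirmed by the data as well as refuted.

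There is no conflict with the existence of other explanations that fit equally well. A self-censoring law always has a no self-censoring counterpart. If the original law satisfies Assumption 2 and its mechanism is admissible with a self-censoring edge, then the counterpart violates Assumption 2. The counterpart's outcome density thus lies in the exceptional set belonging to its own mechanism.

### 2.3 Which graphs can be identified

Suppose the outcomes are continuous; covariates may be of either type. The *exclusion graph* of $G$ has the outcomes and the continuous covariates as vertices. It has an arrow $i\to j$, for an outcome $i$, exactly when the edge $Y_j\to R_i$ is absent from $G$. A loop $i\to i$ is allowed and counts as a cycle. Let $C_j$ consist of $j$ and all vertices reachable from $j$. Consider the condition
$$\text{every outcome } j \text{ lies on a directed cycle, or is such that } C_j \text{ is not a clique of } G. \tag{4}$$
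The set $C_j$ fails to be a clique if it contains a covariate, does not occur as a pattern, or contains two outcomes with nonadjacent indicators.

**Theorem 3.** *Suppose the outcomes are continuous, and consider laws satisfying Assumption 1.*

*(i) If (4) holds, every mechanism in the model of $G$ is admissible. For each such mechanism and generic $f$, the full-data law is identified in the model of $G$, and the recursion returns it without using $G$.*

*(ii) If (4) fails, then for every law in the model of $G$ there is another law in that model with the same observed-data law and a different density $f$.*

If there are no covariates, all patterns occur and all indicators are adjacent, condition (4) simply says that every outcome lies on a cycle. The no self-censoring model meets it through loops. The self-censoring model with $p\ge2$ meets it through cycles of length two.

For categorical variables, Definition 1 requires a strict inequality. The next theorem shows that this cannot be relaxed at any pattern while the no self-censoring model is retained.

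**Theorem 4.** *Suppose all variables are categorical. Let $D$ meet the pattern $S$ and not be restrictive for it. Let $\mathcal M_0$ be the no self-censoring model. Let $\mathcal M_{S,D}$ be obtained from $\mathcal M_0$ by taking $\theta_S$ to be an arbitrary positive function of $y_D$ instead of $y_{S^c}$. Any map that recovers the full-data law from the observed-data law at Lebesgue-almost every law in $\mathcal M_0$ fails at almost every law in $\mathcal M_{S,D}$.*

## 3 Estimation

Suppose we have $n$ independent observations, and write $\hat E$ for the sample mean. As is customary for ill-posed equations (Newey and Powell, 2003), we assume that every $\theta_S$ lies in a known set $\Lambda$ of positive continuous functions that is compact in the supremum norm. An example is the set of functions whose logarithms have a given bound and a given Lipschitz constant.

A *specification* $J=(J_S)$ assigns to each pattern either a restrictive set or $S^c$. Let $\Theta(J)$ be the set of collections $u=(u_S)$ in which $u_S\in\Lambda$ depends only on $y_{J_S}$. Define
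$$Q_n(u)=\max_S\sup_t\left|\hat E\left[\Big\{1(M=\emptyset)\prod_{\emptyset\ne T\subseteq S}u_T(Y)-1(M=S)\Big\}1(Y_{S^c}\le t)\right]\right|,$$
where the inequality is coordinatewise. This criterion involves only observed values. Retain $J$ if $Q_n(u)\le n^{-1/3}$ for some $u\in\Theta(J)$.

List the patterns $S_1,\dots,S_m$ in order of increasing size. Give $J$ the score $(\tau_1,\dots,\tau_m,\sum_S|J_S|)$, where $\tau_l=0$ if $J_{S_l}$ is restrictive and $\tau_l=1$ otherwise. Let $\hat J$ be a retained specification with the lexicographically smallest score, and let $\hat\theta$ minimize $Q_n$ over $\Theta(\hat J)$. If nothing is retained, choose arbitrarily. Estimate $E\{h(Y)\}$ by
$$\hat\mu(h)=\hat E\Big[1(M=\emptyset)\Big\{1+\sum_{l=1}^m\prod_{\emptyset\ne T\subseteq S_l}\hat\theta_T(Y)\Big\}h(Y)\Big].$$

**Theorem 5.** *Suppose Assumptions 1 and 2 hold, the mechanism is admissible, and every $\theta_S$ belongs to $\Lambda$. Almost surely, $\hat J_S=D_S$ for all $S$ and all large $n$, and $\hat\theta_S\to\theta_S$ uniformly. For each $h$ with $E|h(Y)|<\infty$, $\hat\mu(h)\to E\{h(Y)\}$ almost surely.*

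The parents of $R_i$ are indexed by $\bigcup_{S\ni i}D_S$, so all edges into the indicators are eventually recovered. Any estimator that takes the sets $D_S$ as input has, at each such law, the same limiting distribution when $\hat J$ is supplied in their place.

## 4 Examples

**Three continuous outcomes.** Suppose there are no covariates, all patterns occur and the indicators are mutually adjacent. Let the parents of $R_1,R_2,R_3$ be $(Y_1,Y_3)$, $(Y_2,Y_1)$ and $(Y_3,Y_2)$. Every outcome is self-censored and every indicator depends on a second outcome, so neither of the two standard models applies. The exclusion graph is $1\to2\to3\to1$, and the law is generically recovered.

Now let the parents be $(Y_1,Y_3)$, $(Y_2,Y_3)$ and $Y_3$. This graph has fewer edges, and every indicator still has a shadow variable. However, vertex 3 is on no cycle and $C_3=\{1,2,3\}$ is a clique. The density $f$ is identified at no law.

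**Blockwise and mixed censoring.** Consider the two extensions proposed by Li et al. (2023), with at least two continuous outcomes. In the blockwise model with two or more blocks, outcomes in different blocks form cycles of length two. In the mixed model, an outcome without self-censoring carries a loop. A self-censored outcome has an arrow to every other outcome, so it either lies on a cycle of length two or reaches an outcome with a nonadjacent indicator. Both models satisfy (4), so neither the blocks nor the set of self-censored outcomes need be known.

**Directed acyclic graphs.** Suppose that for each outcome $i$ there is a continuous outcome $j\ne i$, not known to the analyst, such that $R_i$ is independent of $(Y_j,R_j)$ given everything else. For a pattern $S$ containing $i$, either $j\in S$ and $\theta_S=1$, or $j\notin S$ and $\theta_S$ omits $y_j$. The mechanism is therefore admissible. This covers every directed acyclic graph in which the Markov blanket of each indicator misses one other continuous outcome and its indicator. Such graphs may contain self-censoring edges and colluders, the two obstructions of Nabi et al. (2020).

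**Three binary outcomes.** This is the setting of the Botswana study, for which Li et al. (2023) report both a self-censoring and a no self-censoring analysis. For the pattern $\{i\}$, the restrictive sets are those with at most one element. Step (a) therefore examines three systems, each of four linear equations in two unknowns. For a pattern $\{i,j\}$, only the empty set is restrictive.

Both models consist of admissible mechanisms, so for almost every $f$ the observed-data law determines the correct analysis. Moreover, suppose the self-censoring model fits the observed-data law. By Theorem 2(ii), for any true mechanism and almost every $f$, it then gives the correct density in every pattern other than the one with all three outcomes missing.

## 5 Discussion

The results are generic, and exceptional laws exist. One familiar exceptional family, outside our compact sample space, is the linear Gaussian one. Suppose the complete cases are normal with precision matrix $\Omega$ and $\theta_{\{i\}}(y)=\exp(\alpha+\gamma^{\mathrm T}y)$. Adding a multiple of the $i$th row of $\Omega$ to $\gamma$ and adjusting $\alpha$ leaves $g_{\{i\}}$ unchanged, so any single variable $j$ with $\Omega_{ij}\ne0$ can be falsely excluded. Linear Gaussian models are exceptional in a similar way in causal discovery (Hoyer et al., 2009). An analyst concerned about this can search a smaller family of restrictive sets, closed under subsets, for example by requiring two omitted variables. Theorem 2 holds with the same proof, under the correspondingly weaker Assumption 2 and narrower notion of admissibility.

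The consistency in Theorem 5 is pointwise. It cannot be uniform over all admissible laws satisfying Assumption 2, because by Theorem 1 the no self-censoring counterpart of a self-censoring law is a limit of such laws. The same limitation applies to causal discovery under faithfulness (Robins et al., 2003). Equation (3) may also be severely ill-posed. We have not derived convergence rates or studied finite-sample performance.

Finally, Theorem 3 is complete for chain graphs. For directed acyclic graphs with edges among the indicators, admissibility is only a sufficient condition, because their models link different functions $\theta_S$. Whether knowledge of such a graph is also generically unnecessary remains open.

## Supplementary Material

### S1 A lemma

**Lemma 1.** *Let $H$ be a finite-dimensional inner product space, $U$ a subspace of dimension $d\ge1$, and $t_0,\dots,t_d\in H$. There is a nonzero homogeneous polynomial $\Delta$ on $H^{d+1}$ with the following property. If $\Delta(h_0,\dots,h_d)\ne0$, then any $u\in U$ with $\langle h_l,u-t_l\rangle=0$ for $l=0,\dots,d$ equals $t_0$.*

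*Proof.* Fix an orthonormal basis $e_1,\dots,e_d$ of $U$. If $t_0=\dots=t_d\in U$, take $\Delta=\det(\langle h_l,e_i\rangle)_{l,i=1}^d$. It equals one when $h_l=e_l$, and when it is nonzero the equations force $u-t_0=0$.

Otherwise, let $\Delta$ be the determinant of the matrix with rows
$$\big(\langle h_l,e_1\rangle,\dots,\langle h_l,e_d\rangle,\langle h_l,t_l\rangle\big),\qquad l=0,\dots,d.$$
When $\Delta\ne0$ the equations have no solution in $U$, so the property holds. It remains to show that $\Delta$ is not identically zero. Changing the orthonormal basis changes at most its sign.

If some $t_l\notin U$, let $h_l$ be the component of $t_l$ orthogonal to $U$, and let the other $d$ vectors be $e_1,\dots,e_d$. Then $|\Delta|=\|h_l\|^2>0$.

If all $t_l$ lie in $U$, then $t_l\ne t_m$ for some $l,m$. Choose the basis with $e_1$ proportional to $t_l-t_m$. Put $h_l=h_m=e_1$, and let the other vectors be $e_2,\dots,e_d$. Subtracting row $m$ from row $l$ gives $|\Delta|=\|t_l-t_m\|>0$. ∎

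### S2 Proof of Theorem 1

**Part (i).** There are finitely many pairs $(S,D)$, so fix a pattern $S$ and a restrictive set $D$. Write $y=(x,v,z)$, where $x=y_S$, $v=y_{D\setminus S}$ and $z=y_E$, and put $\theta=\theta_S$. Let $C^k_+$ be the open cone of strictly positive functions in $C^k$. Call $u\in L^2(\mathcal Y_D)$ a *solution for* $w\in C^k_+$ if
$$\int w(x,v,z)\{u(x,v)-\theta(x,v,z)\}\,d\nu(x)=0 \tag{5}$$
for almost every $(v,z)$. Here $u$ depends on $x$ only through $y_{D\cap S}$. Since $u$ does not involve $z$ and both $w$ and $\theta$ are continuous, for almost every $v$ equation (5) then holds at every $z$.

Take a monomial $\alpha(x,v)$, a point $z_0$ in a fixed countable dense subset of $\mathcal Y_E$, and an integer $N\ge1$. Let $B=B(\alpha,z_0,N)$ be the set of $w\in C^k_+$ that have a solution $u$ with
$$\|u\|_2\le N,\qquad \left|\int\alpha(x,v)\{u(x,v)-\theta(x,v,z_0)\}\,d\nu(x,v)\right|\ge \frac1N. \tag{6}$$
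Suppose $w$ lies in none of these countably many sets. Polynomials are dense in $L^2$, so every solution equals $\theta(\cdot,\cdot,z_0)$ almost everywhere, for each $z_0$ in the dense set. By continuity in $z$, it equals $\theta$ almost everywhere.

*The set $B$ is closed in $C^k_+$.* Let $w_m\to w$, with solutions $u_m$ satisfying (6). Along a subsequence, $u_m$ converges weakly in $L^2$ to some $u$, which also satisfies (6). Since $w_m\to w$ uniformly, for every bounded $\varphi(v,z)$ we have
$$0=\int\varphi\, w_m(u_m-\theta)\,d\nu\longrightarrow\int\varphi\, w(u-\theta)\,d\nu.$$
Thus $u$ is a solution for $w$.

*The set $B$ has empty interior.* Let $\mathcal O\subseteq C^k_+$ be nonempty and open. Polynomials are dense in $C^k$, so $\mathcal O$ contains one. Choose $n$ such that this polynomial and $\alpha$ have degree at most $n$ in each variable.

Let $H\subseteq L^2(\mathcal Y_S)$ consist of the polynomials in $x$ of degree at most $n$ in each coordinate, and let $P$ be the orthogonal projection onto $H$. Let $U\subseteq H$ be the subspace of functions depending only on $y_{D\cap S}$. The space $H$ is a tensor product of univariate spaces that contain the constants, so $P$ maps every square-integrable function of $y_{D\cap S}$ into $U$.

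The dimension $d$ of $U$ is finite and at most $|\mathcal Y_{D\cap S}|$. Because $D$ is restrictive, we can extend $z_0$ to distinct points $z_0,\dots,z_d$ of $\mathcal Y_E$.

Let $W$ be the finite-dimensional space of polynomial functions on $\mathcal Y$ with degree at most $n$ in each coordinate of $(x,v)$ and at most $\max(n,d)$ in each coordinate of $z$. Then $\mathcal O\cap W$ is nonempty and open in $W$. By polynomial interpolation in $z$, for each $v$ the linear map
$$w\longmapsto\big(w(\cdot,v,z_0),\dots,w(\cdot,v,z_d)\big)$$
takes $W$ onto $H^{d+1}$. Apply Lemma 1 with $t_l=P\theta(\cdot,v,z_l)$, and compose its polynomial with this map. The result is a nonzero polynomial $\Delta_v$ on $W$.

The function $(v,w)\mapsto\Delta_v(w)$ is Borel, because the $t_l$ are continuous in $v$ and the first case of the lemma occurs on a closed set of $v$. For each $v$, the zero set of $\Delta_v$ is Lebesgue-null in $W$. By Fubini's theorem, there is $w\in\mathcal O\cap W$ with $\Delta_v(w)\ne0$ for almost every $v$.

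Let $u$ be a solution for this $w$. For almost every $v$, we have $Pu(\cdot,v)\in U$ and $w(\cdot,v,z_l)\in H$, so (5) gives
$$\langle w(\cdot,v,z_l),\,Pu(\cdot,v)-t_l\rangle=0,\qquad l=0,\dots,d.$$
Lemma 1 yields $P\{u(\cdot,v)-\theta(\cdot,v,z_0)\}=0$. As $\alpha(\cdot,v)\in H$, the integral in (6) vanishes. Hence $w\notin B$.

*Passing from $w$ to $f$.* By (2), $w_S=f\pi_S/\theta_S$. Multiplication by the fixed function $\pi_S/\theta_S$ is a homeomorphism of $C^k_+$. The preimage of $B$ is therefore closed and nowhere dense, and it is invariant under positive scaling. Its intersection with $\mathcal F^k$ is closed and has empty interior in $\mathcal F^k$, since the positive multiples of a relatively open subset of $\mathcal F^k$ form an open subset of $C^k_+$. Outside these countably many sets, Assumption 2 holds. This proves (i).

**Part (ii).** Take $n$ large enough that $H$ and $W$ contain all functions on $\mathcal Y_S$ and $\mathcal Y$, respectively. Then $P$ is the identity. Multiply the polynomials $f\mapsto\Delta_v(f\pi_S/\theta_S)$ over the finitely many choices of $(S,D,v,z_0)$. The product is a nonzero homogeneous polynomial, so it does not vanish identically on $\mathcal F^k$. Wherever it is nonzero, the argument above gives Assumption 2.

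**Part (iii).** We use standard properties of the Matérn kernel of smoothness $k+1/2$. Its spectral density is strictly positive. The function $\rho=(-1)^k\kappa^{(2k)}$ is Lipschitz, with $\rho(0)-\rho(h)=c|h|+O(h^2)$ for some $c>0$. By Kolmogorov's criterion, $Z$ has paths in $C^k$ whose derivatives of order $k$ are Hölder continuous with exponent $2/5$.

Fix $j$, write $y=(\xi,z)$ with $z=y_j$, and let $\partial$ denote differentiation in $z$. For rational $z\in[0,1)$, put $h_n=(1-z)4^{-n}$ and
$$\zeta_n(\xi)=h_n^{-1/2}\{\partial^kZ(\xi,z+h_n)-\partial^kZ(\xi,z)\}.$$
Then $E\{\zeta_n(\xi)\zeta_m(\xi')\}=\gamma_{nm}K(\xi,\xi')$, where $K$ is the product of the kernels in the other coordinates and
$$\gamma_{nm}=(h_nh_m)^{-1/2}\{\rho(h_n-h_m)-\rho(h_n)-\rho(h_m)+\rho(0)\}.$$
Thus $\gamma_{nn}\to2c$, and the Lipschitz property gives $|\gamma_{nm}|\le C2^{-|n-m|}$ for a constant $C$.

Let $K_N(\xi,\xi')=N^{-1}\sum_{n\le N}\zeta_n(\xi)\zeta_n(\xi')$. The Gaussian fourth-moment formula gives $E\|K_N-EK_N\|_2^2=O(1/N)$. Therefore, almost surely, $K_N\to2cK$ in $L^2$ as $N$ runs through the perfect squares. Work on the event that the paths have the stated regularity and that this convergence holds for every $j$ and every rational $z$. This event has probability one and does not involve the mechanism.

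Now take any mechanism in $C^{k+1}$, a pattern $S$, a restrictive $D$, and a function $u$ as in Assumption 2. Choose $j\in E$, so that $u$ is a function of $\xi$. Put
$$\psi_z=e^{Z}\,(\pi_S/\theta_S)\,(u-\theta_S),$$
viewed for each $z$ as an element of $L^2(d\xi)$. Integrating the equation over the remaining variables gives $\int\psi_z\,d\xi=0$, which holds for every $z$ by continuity.

If $k\ge1$, differentiating $k$ times gives $\int\{(\partial^kZ)\psi_z+r_z\}\,d\xi=0$. The remainder $r_z$ involves derivatives of $Z$ of order below $k$ and derivatives of the mechanism of order at most $k$. Hence $z\mapsto\psi_z$ and $z\mapsto r_z$ are Lipschitz maps into $L^2$. Differencing at $z+h_n$ and $z$ gives $\langle\zeta_n,\psi_z\rangle=O(h_n^{1/2})$.

If $k=0$, expanding the exponential gives $\psi_{z+h_n}-\psi_z=h_n^{1/2}\zeta_n\psi_z+O(h_n^{4/5})$ in $L^2$. Hence $\langle\zeta_n,\psi_z\rangle=O(h_n^{3/10})$.

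In both cases, along the perfect squares,
$$2c\iint K(\xi,\xi')\psi_z(\xi)\psi_z(\xi')\,d\xi\,d\xi'=\lim_N\frac1N\sum_{n\le N}\langle\zeta_n,\psi_z\rangle^2=0.$$
The spectral density of $K$ is positive, so $\psi_z=0$. Thus $u=\theta_S(\cdot,z)$ almost everywhere for each rational $z$, and continuity gives $u=\theta_S$. ∎

### S3 Proof of Theorem 2

We use induction on the size of the pattern. Suppose $\tilde\theta_T=\theta_T$ for every nonempty proper subset $T$ of $S$. Then $\tilde w_S=w_S$. If step (a) applies at $S$, Assumption 2 gives $\tilde\theta_S=\theta_S$. Together with (1), this proves (ii).

For (i), it remains to consider a pattern at which step (a) does not apply. If $D_S$ were restrictive, $\theta_S$ itself would solve (3). So $D_S$ is not restrictive, and admissibility gives $D_S\cap S=\emptyset$. Then $\theta_S$ factors out of the integral in (2), and step (b) returns it. ∎

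### S4 Proof of Theorem 3

Call a clique $S$ *obstructed* if $A_S$ meets $S$ and contains every continuous variable outside $S$. Since the outcomes are continuous, this says exactly that $A_S$ meets $S$ and is not restrictive for $S$. In terms of the exclusion graph, it says that no arrow leaves $S$ and some $j\in S$ receives no arrow from $S$.

An obstructed clique exists if and only if (4) fails. Indeed, suppose $S$ is obstructed, with $j$ as above. Then $C_j\subseteq S$, so $C_j$ is a clique. A cycle through $j$ would give an arrow from $S$ into $j$, so there is none. Conversely, suppose $j$ lies on no cycle and $C_j$ is a clique. No arrow leaves $C_j$, and no arrow from $C_j$ enters $j$. Thus $C_j$ is obstructed.

**Part (i).** Under (4), each pattern $S$ is of one of two kinds. Either the model forces $\theta_S$ to be free of $y_S$, or it forces $\theta_S$ to depend only on the restrictive set $A_S$. Every mechanism in the model is therefore admissible, and Theorem 2 applies.

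Suppose Assumption 2 holds, and that another law in the model, with functions $\theta'_S$, has the same observed-data law. If $\theta'_T=\theta_T$ for all nonempty proper subsets $T$ of $S$, then $\theta_S'$ solves (2) with the same $w_S$. For a pattern of the first kind, both functions factor out of the integral and so coincide. For the second kind, they coincide by Assumption 2. By induction the two laws are equal.

**Part (ii).** Let $S$ be obstructed and choose $j\in A_S\cap S$. Write $t=y_j$, $v=y_{A_S\setminus S}$ and $z=y_{(S\cup A_S)^c}$. The vector $z$ takes finitely many values. For each such value and each pattern $S'\supseteq S$, form the function
$$(t,v)\longmapsto\int f\pi_{S'}\,d\nu(y_{S\setminus\{j\}}).$$
List these functions as $K_1,\dots,K_L$. Let $\Gamma(v)$ be the $L\times(L+1)$ matrix with entries $\int_0^1K_l(t,v)\,t^m\,dt$, for $l=1,\dots,L$ and $m=0,\dots,L$. It is $C^k$ in $v$ and has a nontrivial kernel.

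Choose $v_0$ at which the rank of $\Gamma$ is largest. The rank is constant near $v_0$, so the orthogonal projection onto the kernel is $C^k$ there. Apply this projection to a fixed nonzero vector in the kernel of $\Gamma(v_0)$, and multiply by a smooth cutoff supported near $v_0$. This gives a $C^k$ vector $c(v)$ with $c(v_0)\neq0$ and $\Gamma(v)c(v)=0$ for all $v$.

The function $\delta(y)=\sum_{m=0}^Lc_m(v)t^m$ is not identically zero and depends only on $y_{A_S}$. By construction,
$$\int f\pi_{S'}\,\delta\,d\nu(y_S)=0\quad\text{for every pattern }S'\supseteq S\text{ and every }y_{S^c}. \tag{7}$$
For small $\varepsilon\ne0$, define a positive density on $\{M=S'\}$, for each $S'\in\mathcal R$, by
$$f(y)\pi_{S'}(y)\{1+\varepsilon\delta(y)1(S'\supseteq S)\}.$$
By (7), this is a probability law with the same observed-data law as the original. In (1), it replaces $\theta_S$ by $\theta_S(1+\varepsilon\delta)$ and leaves every other $\theta_T$ unchanged. It therefore belongs to the model of $G$ and satisfies Assumption 1. Its density for $Y$ is $f\,(1+\varepsilon\delta\sum_{S'\supseteq S}\pi_{S'})$, which differs from $f$. ∎

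### S5 Proof of Theorem 4

Allow arbitrary positive total mass, and extend the recovery map homogeneously. This does not affect which sets are null. Both models then have as coordinates the values of $g_\emptyset$ and the free values of the $\theta_T$, ranging over a positive orthant.

On $\mathcal M_0$, the map to the positive arrays $(g_T)_{T\in\mathcal R}$ is a diffeomorphism, whose inverse is given by step (b). The recovery map therefore returns a law in $\mathcal M_0$ at all observed-data arrays outside a null set $\mathcal N$.

On $\mathcal M_{S,D}$, the map $\Phi$ to observed-data arrays is polynomial. The array $g_T$ involves only $g_\emptyset$ and the $\theta_U$ with $U\subseteq T$, so the Jacobian is block triangular when patterns are ordered by size. The diagonal block for each $T\ne S$ is a positive diagonal matrix.

The block for $S$ is a direct sum, over the values of $y_{D\setminus S}$, of $|\mathcal Y_E|\times|\mathcal Y_{D\cap S}|$ matrices with entries $\sum_{y_{S\setminus D}}w_S(y)$. By choosing $g_\emptyset$, we can make these any positive matrices. Since $|\mathcal Y_E|\le|\mathcal Y_{D\cap S}|$, they can all have full row rank.

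Hence $\Phi$ is a submersion outside a proper algebraic set, and $\Phi^{-1}(\mathcal N)$ is null. At almost every law in $\mathcal M_{S,D}$, the recovered $\theta_S$ is therefore free of $y_S$. At almost every such law, the true $\theta_S$ depends on $y_{D\cap S}$. ∎

### S6 Proof of Theorem 5

Let $Q$ be the version of $Q_n$ with expectation in place of $\hat E$. Lower orthants determine finite signed measures, so $Q(u)=0$ exactly when
$$\int g_\emptyset\prod_{\emptyset\ne T\subseteq S}u_T\,d\nu(y_S)=g_S\quad\text{for every pattern } S. \tag{8}$$
On $\Lambda^m$, both $Q_n$ and $Q$ are Lipschitz in the supremum norm, with a constant not depending on $n$.

For fixed $u$ and $S$, the functions inside $\hat E$ are one bounded function multiplied by indicators of lower orthants. They form a uniformly bounded Vapnik–Chervonenkis class. The exponential inequality for such classes (van der Vaart and Wellner, 1996, Section 2.14) and the Borel–Cantelli lemma give $|Q_n(u)-Q(u)|=o(n^{-1/3})$ almost surely. In particular, $Q_n(\theta)\le n^{-1/3}$ for all large $n$. Compactness of $\Lambda$ also gives $\sup_u|Q_n(u)-Q(u)|\to0$ almost surely.

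It follows that the true specification $(D_S)$ is eventually retained. Each $\Theta(J)$ is compact and there are finitely many specifications. So, for all large $n$, every retained $J$ contains some $u\in\Theta(J)$ with $Q(u)=0$.

Take such a pair $(J,u)$ whose score does not exceed the true score. We show by induction along $S_1,\dots,S_m$ that $u_{S_l}=\theta_{S_l}$ and that $\tau_l$ equals its true value. Suppose this holds before position $l$, and put $S=S_l$. By (8), $u_S$ solves (2) with the true $w_S$.

- If $\tau_l=0$, Assumption 2 gives $u_S=\theta_S$. Then $D_S\subseteq J_S$ is restrictive, so the true value of $\tau_l$ is also $0$.
- If $\tau_l=1$, the ordering of the scores forces the true value to be $1$. Then $J_S=D_S=S^c$, and both $u_S$ and $\theta_S$ equal $g_S/\int w_S\,d\nu(y_S)$.

Thus $u=\theta$, and $D_S\subseteq J_S$ for every $S$. The last component of the score forces $J_S=D_S$. Hence $\hat J=(D_S)$ for all large $n$.

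The same argument shows that $\theta$ is the only zero of $Q$ in the compact set $\Theta\{(D_S)\}$. Since $Q(\hat\theta)\to0$, we have $\hat\theta\to\theta$ uniformly. By (1), the weight in $\hat\mu(h)$ converges uniformly to $1/\pi_\emptyset$. The strong law of large numbers then gives $\hat\mu(h)\to E\{h(Y)\}$. ∎
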